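\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\Hn}{\mathbb{H}(n)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Strong solutions and the geometric model of Dyson Brownian motion}
\author{Claude}
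\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Inauen and Menon realized Dyson Brownian motion as the spectrum of an SDE on $n\times n$ Hermitian matrices, from a simple spectrum and up to the first collision. We solve this SDE, uniquely in law, for all $\beta\in(0,\infty]$, all times and all initial matrices. Our main result is that the solution from the zero matrix is a function of the driving noise only in a window around $\beta=2$, whose width is of exact order $(\log n)^{-1/2}$.
\end{abstract}
\maketitle

\section{Introduction}
Fix $n\ge2$ and $\beta\in(0,\infty]$. Dyson Brownian motion is the ordered solution of
\begin{equation}\label{e:dyson}
d\lambda_j=\sqrt{\frac2\beta}\,dB_j+\sum_{k\ne j}\frac{dt}{\lambda_j-\lambda_k},\qquad j=1,\dots,n.
\end{equation}
C\'epa and L\'epingle \cite{CL} proved that it has a pathwise unique strong solution, with absolutely convergent drift integrals, from every point with $\lambda_1\le\dots\le\lambda_n$. This paper asks how much of that theory survives for a matrix model of \eqref{e:dyson}.

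For $\beta=1,2,4$ the model is Dyson's \cite{Dy}. Holcomb and Paquette \cite{HP} built tridiagonal models for $\beta\ge1$, and also wrote down a symmetric matrix diffusion with different noise strengths on and off the diagonal of its eigenbasis. Allez and Guionnet \cite{AG} obtained a model for $\beta\le2$ as a scaling limit, and followed its eigenvectors up to the first collision. Huang, Inauen and Menon \cite{HIM} explained the drift in \eqref{e:dyson} by the mean curvature of isospectral orbits, and derived the It\^o equation \eqref{e:model} below. Their construction has been carried over to the Siegel half-space \cite{MY} and to radial Dunkl and Heckman--Opdam processes \cite{Mu}.

The theorem of \cite{HIM} starts from a simple spectrum and stops at the first collision, because the coefficient of \eqref{e:model} is discontinuous at repeated eigenvalues. In particular it excludes the zero matrix, which is the initial condition that produces the Gaussian $\beta$ ensemble. General theorems \cite{K2,BK,LZ} give strong solutions when the gradient of the diffusion coefficient is small in a Morrey or form sense. For \eqref{e:model}, such a hypothesis asks $\beta$ to be close to $2$, to an unspecified degree depending on $n$. Other equations are known to have no strong solution from a singular point \cite{CR,LZ}.

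We first remove both restrictions at the level of weak solutions. We then show that strong solvability does not extend in the same way. For each $\beta\ne2$ it fails from the zero matrix once $n$ is large, and we find the order of the threshold.

\section{Statement of results}
\subsection{The model}
Let $\Hn$ be the Hermitian matrices with the Frobenius norm, and $\cR$ the subset with simple spectrum. For $M\in\cR$ with spectral projections $P_1,\dots,P_n$, the projections normal and tangent to the unitary orbit are $P_M^\perp\xi=\sum_j\Tr(P_j\xi)P_j$ and $P_M=I-P_M^\perp$. Put
\[
a=\sqrt{2/\beta},\qquad c=a-1,\qquad \sigma(M)=P_M+aP_M^\perp=I+cP_M^\perp .
\]
With $X$ a standard Brownian motion in $\Hn$, the equation of \cite{HIM} is
\begin{equation}\label{e:model}
dM_t=\sigma(M_t)\,dX_t .
\end{equation}
We require a solution to lie in $\cR$ for almost every $t$. For $\beta<\infty$ this is automatic, whichever orthogonal projection is used for $P_M^\perp$ outside $\cR$. It is shown in \cite{HIM} that from $M_0\in\cR$ there is a solution up to the first collision, that its eigenvalues solve \eqref{e:dyson}, and that no collision occurs if $\beta\ge1$.

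\begin{theorem}\label{t:weak}
For every $\beta\in(0,\infty]$ and $M_0\in\Hn$, equation \eqref{e:model} has a weak solution on $[0,\infty)$, and the law of $(M,X)$ is unique. The ordered eigenvalues solve \eqref{e:dyson} for all time, with $dB_j=\Tr(P_j\,dX)$.
\end{theorem}

\subsection{Strong solutions}
A solution is strong if it is adapted to the filtration of $X$. The following is our main result.

\begin{theorem}\label{t:main}
There are absolute constants $0<\kappa_0<\kappa_1$ such that the following holds for all $n\ge3$ and $\beta\in(0,\infty]$, with $M_0=0$.
\begin{enumerate}
\item[(i)] If $(\sqrt{2/\beta}-1)^2\log n\le\kappa_0$, then \eqref{e:model} has a strong solution, and it is pathwise unique.
\item[(ii)] If $(\sqrt{2/\beta}-1)^2\log n\ge\kappa_1$, or if $\beta<1$, then \eqref{e:model} has no strong solution, and pathwise uniqueness fails.
\end{enumerate}
\end{theorem}

Thus $\beta=2$ is the only value for which the model is strongly solvable in every dimension. In case (ii) the eigenvalues are still a function of $B$, and at $\beta=\infty$ they are deterministic, but the matrix is not a function of $X$. We do not identify a sharp constant between $\kappa_0$ and $\kappa_1$, and we do not treat strong solvability from singular matrices other than zero.

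\subsection{Stretching of tangent vectors}
The proof compares the growth of a tangent vector $V$ with the growth $\sqrt t$ of the solution. In the eigenbasis of $M$, the mass $|v_{jk}|^2$ is created at rate $4c^2/(\lambda_j-\lambda_k)^2$. The rotation of the eigenvectors moves it like a Cauchy walk in $j-k$, whose Green function at the origin has order $\log n$. This suggests the parameter $c^2\log n$. We justify the two sides of this picture by a Hardy inequality with constant $C\log n$ and by an explicit Lyapunov function.

Several ideas come from earlier work. Luo and Zhao \cite{LZ} used logarithmic time and a positive Lyapunov exponent to rule out strong solutions. Local stability is combined with controllability as in \cite{FGS}, and energy estimates for moments of derivatives appear in \cite{BFGM,LZ}. Lemma~\ref{l:density} is a variant of the local law in \cite{BMP}. Identity \eqref{e:calogero} extends a sum rule for Hermite zeros \cite{ABC}. The transport of resolvents along characteristics is standard \cite{Bi,HL}.

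\section{Proofs}
Write $\lambda_{jk}=\lambda_j-\lambda_k$, $S_j=\sum_{k\ne j}\lambda_{jk}^{-1}$, $\gap=\min_{j\ne k}|\lambda_{jk}|$ and $L=\log n$. The $e_{jk}$ are matrix units, $(E_\alpha)$ is an orthonormal basis of $\Hn$, and $|\cdot|$ is always the Hilbert--Schmidt norm. Constants $C$ are absolute, while $C_n$ may depend on $n$ and $\beta$.

\subsection{Weak solutions}
\begin{proof}[Proof of Theorem~\ref{t:weak}]
\emph{Existence.} For $\beta<\infty$ the coefficient is bounded, Borel and uniformly nondegenerate. Such an equation has a weak solution, and solutions spend zero time in null sets \cite[Ch.~2]{K1}. For $\beta=\infty$, take solutions from points of $\cR$ tending to $M_0$. They are tight. Now \eqref{e:dyson} is the gradient flow of a convex function, so their spectra converge to its solution from $\lambda(M_0)$, which is simple at almost every time. As $\sigma$ is continuous on $\cR$, any limit point solves the martingale problem.

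\emph{Eigenvalues.} Let $\mathcal A$ be the generator of \eqref{e:dyson}. A symmetric polynomial $f(\lambda)$ is a polynomial in $M$, and on $\cR$ its drift is $\mathcal Af$ by \cite{HIM}. Since $\mathcal A$ preserves symmetric polynomials and lowers their degree, $\E[f(\lambda_t)\mid\mathcal F_s]=(e^{(t-s)\mathcal A}f)(\lambda_s)$. The same holds for the solution of \cite{CL}. Moments determine these laws, which have Gaussian tails. So $\lambda$ is a Dyson Brownian motion, Markov in the given filtration. Hence $\lambda_j-\int S_j\,dt-aB_j$ is a martingale with absolutely continuous bracket. It is locally constant on the open set $\{t:M_t\in\cR\}$ of full measure, so it is constant.

\emph{Uniqueness.} We know that $\lambda$ is a function of $B$, and $dX=dM-c\sum P_j\,dB_j$. So it suffices to determine the law of $M$ given $B$.

Let $\pi$ be a finite-dimensional unitary representation of $U(n)$. For $M=Q\Lambda Q^*$ with $\Lambda$ ordered, put $\pi(M)=\pi(Q)\Pi_\Lambda$, where $\Pi_\Lambda$ projects onto the vectors fixed by the stabilizer of $\Lambda$. Write $\Pi_t=\Pi_{\Lambda_t}$ and
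\[
K_t=\sum_{j<k}\frac{C_{jk}}{\lambda_{jk}^2},\qquad C_{jk}=-\tfrac14\big[d\pi(e_{jk}-e_{kj})^2+d\pi(ie_{jk}+ie_{kj})^2\big]\ge0 .
\]
Each $\Pi=\Pi_\Lambda$ comes from a partition of the indices into clusters. While the clusters stay separated, $\pi(M)\Pi$ is a smooth function of their spectral projections. Its drift is half its Laplacian along the orbit, namely $-\pi(M)K\Pi$. This is bounded, since $C_{jk}\Pi=0$ within a cluster. Its martingale part is orthogonal to $B$, so after stopping, its increments have conditional mean zero given $B$.

Fix $t_0$ and a bounded $\mathcal F_{t_0}$-measurable $Z$, and let $m_t=\E[Z\pi(M_t)\mid B]$ for $t\ge t_0$. Using rational intervals and the finitely many partitions, we get almost surely
\begin{equation}\label{e:ode}
m_t=m_t\Pi_t\ \text{is bounded},\qquad \tfrac{d}{dt}(m_t\Pi_s)=-m_tK_t\Pi_s\quad\text{for $t$ near any given $s$},
\end{equation}
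the equation holding in integrated form. We claim that every solution of \eqref{e:ode} satisfies
\[
|m_{t'}|^2+2\int_t^{t'}\langle mK,m\rangle\le|m_t|^2\qquad(t<t').
\]
This is a local statement, and it is clear near times of simple spectrum. We prove it near $s$ by downward induction on the number of distinct eigenvalues at time $s$.

Near $s$, the times with the same clusters as $s$ form a closed null set $F$. The claim holds inside each complementary interval $(u,u')$ by induction, so $\langle mK,m\rangle$ is integrable there. If $u\in F$, L\'evy's modulus of continuity for $M$ gives, for some $\eps>0$ and small $h$,
\[
\langle mK,m\rangle(u+h)\ge\frac{\eps\,|m_{u+h}(1-\Pi_s)|^2}{h\log(1/h)} .
\]
Hence $\liminf_{h\downarrow0}|m_{u+h}(1-\Pi_s)|=0$, and $|m_t|\to|m_u|$ as $t\downarrow u$. If $u'\in F$, then $|m_{u'}|=\lim_{t\uparrow u'}|m_t\Pi_s|\le\lim_{t\uparrow u'}|m_t|$. So the claim holds on $[u,u']$. The Lipschitz function $|m\Pi_s|^2$ equals $|m|^2$ on the null set $F$, so summing over the intervals proves the claim.

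Applied to a difference of solutions, the claim shows that $m_{t_0}$ determines $m_t$. The Peter--Weyl theorem and induction on the number of times now give all finite-dimensional distributions of $M$ given $B$.
\end{proof}

\subsection{Pairs of solutions and the linearized equation}
From now on $n\ge3$. The process $Y_s=e^{-s/2}M_{e^s}$ solves, with a new Brownian motion still called $X$,
\begin{equation}\label{e:ou}
dY=\sigma(Y)\,dX-\tfrac12Y\,ds .
\end{equation}
If $M_0=0$, then $Y$ is stationary by Theorem~\ref{t:weak}, and its law $\mu$ is unitarily invariant. The equation for its eigenvalues is a strict contraction. So they are mixing, with density proportional to $\prod_{j<k}|\lambda_{jk}|^\beta e^{-\beta|\lambda|^2/4}$. For $\beta=\infty$ they sit at the point where $S_j=\lambda_j/2$.

Let $Y,Y'$ solve \eqref{e:ou} with the same noise, and put $D=Y-Y'$ and $T=P_Y^\perp-P_{Y'}^\perp$. Then
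\begin{equation}\label{e:log}
d\log|D|^2=(\hat q-1)\,ds+2c\,\frac{\langle TD,dX\rangle}{|D|^2},\qquad
\hat q=c^2\Big(\frac{|T|^2}{|D|^2}-\frac{2|TD|^2}{|D|^4}\Big).
\end{equation}
A difference of two orthogonal projections of equal rank has symmetric spectrum, so $\hat q\ge0$. A continuous local martingale cannot tend to $-\infty$, so a nonzero $D$ never reaches zero. Also $|T|\le C_n|D|/\gap(Y)$, by smoothness if $|D|\le\gap(Y)/4$, and trivially otherwise.

The linearization of $e^{s/2}D$ is
\[
dV=c\,T_V\,dX,\qquad T_V=\partial_VP_Y^\perp ,
\]
and we write $V_s=J_sV_0$. The trace of $V$ is conserved. In the eigenbasis of $Y$, let $v_{jk}$ be the entries of $V$ and $d_j=v_{jj}$. First-order perturbation theory gives
\begin{equation}\label{e:T}
(T_V\xi)_{jk}=v_{jk}\frac{\xi_{jj}-\xi_{kk}}{\lambda_{jk}}\quad(j\ne k),\qquad
(T_V\xi)_{jj}=\sum_{k\ne j}\frac{2\Re(v_{jk}\xi_{kj})}{\lambda_{jk}} .
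\end{equation}
Differentiating \eqref{e:dyson} in the initial matrix gives
\begin{equation}\label{e:d}
d(d_j)=a\,(T_V\,dX)_{jj}-\sum_{k\ne j}\frac{d_j-d_k}{\lambda_{jk}^2}\,ds .
\end{equation}
Let $\cG$ be the generator of $(Y,V)$, and let $\Gamma(f)$ be the rate of quadratic variation of $f(Y,V)$. Put $N=|V|^2$ and
\[
\varpi=\frac{\cG N}{N}=\frac{4c^2}{N}\sum_{j\ne k}\frac{|v_{jk}|^2}{\lambda_{jk}^2},\qquad
q=\cG\log N=\varpi-\tfrac12\Gamma(\log N).
\]
Let $\tau$ be the first time a solution under consideration leaves $\cR$. The coefficients are smooth on $\cR$. So if $D_0\to0$ and $D_0/|D_0|\to V_0$, then $\hat q\to q$ in probability, locally uniformly before $\tau$. In particular $q\ge0$.

Theorem~\ref{t:main} will follow from two estimates.

\begin{proposition}\label{p:stable}
If $c^2L\le\kappa_0$, then $\E_\mu\log|J_\ell|^2\le2L+\ell/4$ for all $\ell>0$.
\end{proposition}

\begin{proposition}\label{p:unstable}
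If $c^2L\ge\kappa_1$ or $\beta<1$, then for some $\ell>0$
\[
\int\inf_{V_0\ne0,\ \Tr V_0=0}\E_{Y_0,V_0}\Big[\int_0^{\ell\wedge\tau}q\,ds\Big]\,d\mu(Y_0)>\ell .
\]
\end{proposition}

\subsection{A density estimate}
For $z=x+iy$ with $y>0$, put
\[
G_j=\frac1{\lambda_j-z},\quad b_j=\Im G_j=y|G_j|^2,\quad S=\sum_jG_j,\quad \nu=y\Im S,\quad r=\frac{\Im S}{y}.
\]
Note that $\nu$ increases with $y$. Let $\rho(x)=(n-x^2/4)_+^{1/2}$.

\begin{lemma}\label{l:density}
There is an absolute $C_0\ge1$ such that, for $\beta\ge1$, there is an open invariant set $\cO$ with $\mu(\cO^c)\le n^{-20}$ on which $|Y|\le C_0n$ and
\[
\#\{j:|\lambda_j-x|\le y\}\ge\frac{\rho(x)y}{C_0},\quad \Im S\le C_0\sqrt n\qquad\text{whenever}\quad\frac{C_0\sqrt L}{\rho(x)}\le y\le\rho(x).
\]
\end{lemma}

\begin{proof}
The variable $\beta|Y|^2/2$ is chi-square with $n+\beta n(n-1)/2$ degrees of freedom, and $|Y|^2=n(n-1)$ for $\beta=\infty$. This gives the bound on $|Y|$.

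Let $Z=S+z/2$, let $Z_0=(z^2/4-n)^{1/2}$ with $\Im Z_0>0$, and let $W=Z^2-Z_0^2$. Then $\sum_jG_j(S_j-\lambda_j/2)=(S'-W)/2$, so integration by parts gives
\[
\E[W\varphi]=(1-a^2)\E[S'\varphi]+a^2\E\Big[\sum_jG_j\partial_j\varphi\Big].
\]
Take $\varphi=W^{m-1}\overline W{}^m$, and use $\partial_jW=-2ZG_j^2$, $|S'|\le|Z|/y$ and $\sum|G_j|^3\le|Z|/y^2$. H\"older's inequality gives $\|W\|_{2m}\le C\sqrt m\,\|Z\|_{2m}/y$, and so
\[
\|W\|_{2m}\le C\sqrt m\,|Z_0|/y+Cm/y^2 .
\]
In the domain $\sqrt L/\rho\le y\le\rho$ we have $\Re Z_0^2\le-\rho^2$. Hence $|Z+Z_0|\ge\Im Z_0\ge\max(\rho,|Z_0|/\sqrt2)$. Take $m$ to be a large multiple of $L$, and apply Markov's inequality on an $n^{-3}$-net. On an open set of the required measure, this gives $|Z-Z_0|\le C\sqrt L/y$ throughout the domain. Therefore $\Im S\asymp|Z_0|$ for $C\sqrt L/\rho\le y\le\rho$.

Finally, for $A\ge1$, a termwise comparison gives
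\[
\#\{j:|\lambda_j-x|\le y\}\ge\nu(x+iy/A)-2A^{-2}\nu(x+iy).
\]
Since $|Z_0(x+iy)|\le C\sqrt A\,|Z_0(x+iy/A)|$, the second term is at most half the first when $A$ is a large constant.
\end{proof}

\subsection{A Hardy inequality and stability}
We take $\kappa_0$ so small that $c^2L\le\kappa_0$ forces $3/2\le\beta\le3$.

\begin{lemma}\label{l:hardy}
Let $3/2\le\beta\le3$ and fix $k$. Let $f_j(\lambda)$, $j\ne k$, be Lipschitz with compact support in the open Weyl chamber, and let $\cE=\sum(f_l-f_m)^2/\lambda_{lm}^2$, summed over distinct $l,m\ne k$. Then
\[
\int\sum_{j\ne k}\frac{f_j^2}{\lambda_{jk}^2}\,d\mu\le C\int\Big[L\cE+\sum_{j\ne k}\big(|\nabla f_j|^2+(L+n\one_{\cO^c})f_j^2\big)\Big]d\mu .
\]
\end{lemma}

\begin{proof}
Define $f_k$ by interpolating linearly, at $\lambda_k$, between $(\lambda_{k\pm1},f_{k\pm1})$. If $k$ is $1$ or $n$, use the value at its only neighbour. Then
\[
\frac{|f_j-f_k|}{|\lambda_{jk}|}\le\sum_\pm\frac{|f_j-f_{k\pm1}|}{|\lambda_{j,k\pm1}|},\qquad
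|\nabla f_k|^2\le C\Big(\cE+\sum_\pm|\nabla f_{k\pm1}|^2\Big),
\]
where undefined terms are omitted. So including the index $k$ in $\cE$ increases it by at most a constant factor. With $\Sigma=\sum_{j\ne k}\lambda_{jk}^{-2}$, it remains to bound $\int\Sigma f_k^2\,d\mu$.

Consider the vector field $\xi_j=1/\lambda_{jk}$ for $j\ne k$, and $\xi_k=S_k-\lambda_k/2$. The identity $(\xi_l-\xi_m)/\lambda_{lm}=-\xi_l\xi_m$, for $l,m\ne k$, gives
\begin{equation}\label{e:calogero}
\sum_j\big[\partial_j\xi_j+\beta\xi_j(S_j-\tfrac12\lambda_j)\big]=\big(\tfrac{3\beta}2-2\big)\Sigma+\tfrac\beta2\xi_k^2-\tfrac\beta2\big(n-1-\tfrac14\lambda_k^2\big)-\tfrac12 .
\end{equation}
The left side is the divergence of $\xi$ with respect to $\mu$. The right side is at least $\frac14|\xi|^2-C(\rho^2+1)$, where $\rho=\rho(\lambda_k)$ and $|\xi|^2=\Sigma+\xi_k^2$. Integrating against $f_k^2$ yields
\[
\int\Sigma f_k^2\,d\mu\le C\int\big[|\nabla f_k|^2+(\rho^2+1)f_k^2\big]d\mu .
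\]
Since $\rho^2\le n$, it suffices to show that $\rho^2f_k^2\le CL(\cE+\sum_jf_j^2)$ on $\cO$. We may assume $\rho^2\ge4C_0^2L$.

Rank the indices by distance from $\lambda_k$. Let $I_i$ consist of those with rank in $[2^i,2^{i+1})$, and let $\bar f_i$ be the mean of $f$ over $I_i$. Thus $\bar f_0=f_k$. Let $i_*$ be maximal with $2^{i_*+1}\le\rho^2/C_0$. By Lemma~\ref{l:density}, for $i\le i_*$ the eigenvalues indexed by $I_i$ lie within $C(2^i+\sqrt L)/\rho$ of $\lambda_k$. Hence
\[
\rho^2(\bar f_i-\bar f_{i-1})^2\le C(1+4^{-i}L)\sum_{l\in I_i,\ m\in I_{i-1}}\frac{(f_l-f_m)^2}{\lambda_{lm}^2}.
\]
Cauchy--Schwarz gives $\rho^2(f_k-\bar f_{i_*})^2\le CL\cE$, while $\rho^2\bar f_{i_*}^2\le C\sum_jf_j^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:stable}]
Define operators $\mathsf T_\alpha V=T_VE_\alpha$. Let $h(Y)$ be a unitarily equivariant Lipschitz field of symmetric operators on $\Hn$, with compact support in $\cR$. We first show that
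\begin{equation}\label{e:form}
\int\sum_\alpha\big(|\mathsf T_\alpha h|^2+|h\mathsf T_\alpha|^2\big)d\mu\le C\int\big[L|\nabla h|^2+(L+n\one_{\cO^c})|h|^2\big]d\mu .
\end{equation}
Take $Y$ diagonal, extend $h$ complex-linearly, and put $f_{jk}=|he_{jk}|$. By \eqref{e:T}, the integrand on the left equals
\[
\sum_{j\ne k}\frac{6f_{jk}^2+|h(e_{jj}-e_{kk})|^2}{\lambda_{jk}^2}.
\]
Let $\delta_{lm}=|[\operatorname{ad}(e_{lm}-e_{ml}),h]|$. Equivariance gives
\[
\sum_{j\ne k}|\nabla f_{jk}|^2+\sum_{l\ne m}\delta_{lm}^2/\lambda_{lm}^2\le C|\nabla h|^2 .
\]
Conjugation by a rotation in the $(l,m)$ plane changes $h$ by at most $C\delta_{lm}$. A quarter turn sends $e_{mk}$ to $\pm e_{lk}$ for $k\ne l,m$. An eighth turn sends $e_{ll}-e_{mm}$ to $\pm(e_{lm}+e_{ml})$. Therefore
\[
\sum_{k\ne l,m}(f_{lk}-f_{mk})^2\le C\delta_{lm}^2,\qquad|h(e_{ll}-e_{mm})|\le f_{lm}+f_{ml}+C\delta_{lm}.
\]
Now \eqref{e:form} follows from Lemma~\ref{l:hardy}, summed over $k$.

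Let $C_1$ be a large constant. For small $\kappa_0$ there is a smooth invariant function $\Upsilon\ge C_1c^2(L+n\one_{\cO^c})$ with $\int\Upsilon\,d\mu\le1/4$. Let $O$ be a smooth invariant domain with compact closure in $\cR$, with exit time $\tau_O$, and let $0\le\chi\le1$ be an invariant cutoff supported in $O$. By It\^o's formula,
\[
h_s(Y_0)=\E_{Y_0}\big[e^{-\int_0^s\Upsilon}\chi(Y_s)J_s^{\top}J_s;\ s<\tau_O\big]
\]
is the classical solution, with zero boundary values, of the parabolic system
\[
\partial_sh=\mathcal Lh+c\sum_\alpha\big(\mathsf T_\alpha^\top\partial_\alpha h+(\partial_\alpha h)\mathsf T_\alpha\big)+c^2\sum_\alpha\mathsf T_\alpha^\top h\mathsf T_\alpha-\Upsilon h .
\]
Here $\partial_\alpha$ is the derivative along $\sigma E_\alpha$, and $\mathcal L$ is the generator of $Y$. The operator $\mathcal L$ is the sum of the eigenvalue generator and half the orbit Laplacian, so it is symmetric in $L^2(\mu)$. Consequently
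\[
\frac12\frac d{ds}\int|h|^2d\mu\le\int\Big[-\frac18|\nabla h|^2+Cc^2\sum_\alpha\big(|\mathsf T_\alpha h|^2+|h\mathsf T_\alpha|^2\big)-\Upsilon|h|^2\Big]d\mu\le0
\]
by \eqref{e:form}, if $\kappa_0$ is small. Thus $\int|h_s|^2d\mu\le n^2$. Exhausting $\cR$ gives $\E_\mu[e^{-\int_0^\ell\Upsilon}|J_\ell|^2]\le n^2$, and Jensen's inequality finishes the proof.
\end{proof}

\subsection{A Lyapunov function and instability}
Assume first that $\beta\ge1$, so that $|c|\le1$ and $a^2\le2$. Let $V\ne0$ be traceless. Let $\cG_0$ be $\cG$ without the drift $-Y/2$. For functions of $(Y,V,z)$, put $\cT=\cG_0-S\cdot\nabla_z$, viewing $S$ as a vector in the plane. Let $\eps=\eps_0c^2$, with $\eps_0\le1/2$ to be chosen, and define
\begin{gather*}
\cQ=\sum_{j\ne k}b_jb_k|v_{jk}|^2+(1-\eps)\min_{t\in\R}\sum_jb_j^2(d_j-t)^2,\\
\cP=\sum_{j\ne k}\frac{b_jb_k|v_{jk}|^2}{\lambda_{jk}^2},\qquad
\cD=\sum_{j\ne k}\frac{b_jb_k(d_j-d_k)^2}{\lambda_{jk}^2}.
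\end{gather*}

\begin{lemma}\label{l:Q}
On $\cR$ we have
\begin{gather*}
\cT\cQ\ge(4c^2-4\eps)\cP+\eps\cD-C\cQ/y^2,\\
\Gamma(\cQ)^{1/2}\le(1+C\eps_0)(8c^2\cP\cQ)^{1/2}+C\cQ/y .
\end{gather*}
\end{lemma}

\begin{proof}
Adding a scalar to $V$ affects neither the dynamics nor the statement. So we may compute at a point where $m:=\sum b_j^2d_j=0$. Let $G=(Y-z)^{-1}$, $\mathbf b=\Im G$, $R=\Tr(V\mathbf bV\mathbf b)$ and $R_d=\sum b_j^2d_j^2$. Then
\[
\cQ=R-\eps R_d-(1-\eps)m^2\Big/\sum b_j^2 .
\]
We use repeatedly that $(b_j-b_k)/\lambda_{jk}=-\Im(G_jG_k)$ and $|G_jG_k|^2=b_jb_k/y^2$.

Let $\xi$ be a standard Gaussian element of $\Hn$, representing the noise, and let $\zeta=T_V\xi$. It\^o's formula gives $\cT G=(a^2-1)G^3$. The noise in $\mathbf b$ is $\eta_{jk}=-\Im(G_jG_k)(\sigma\xi)_{jk}$. The first-order term in $\cT R$ is thus $O(R/y^2)$. By \eqref{e:T}, the second-order terms are
\begin{align*}
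c^2\,\E\Tr(\zeta\mathbf b\zeta\mathbf b)&=c^2\sum_{j\ne k}\frac{(b_j+b_k)^2|v_{jk}|^2}{\lambda_{jk}^2}=4c^2\cP+O(R/y^2),\\
\E\Tr(V\eta V\eta)&=\mathcal I+O(R/y^2),\qquad \mathcal I:=\sum_{j,k}d_jd_k(\Im G_jG_k)^2,\\
4c\Re\E\Tr(\zeta\eta V\mathbf b)&=2c\sum_{j\ne k}|v_{jk}|^2\big[2ab_jb_k\Re(G_jG_k)+(\Im G_jG_k)^2\big]=O(R/y^2).
\end{align*}
Next, $\cT b_j=\sum_{k\ne j}(b_j-b_k)/\lambda_{jk}^2+O(b_j/y^2)$, and the noises in $b_j$ and $d_j$ are orthogonal. With \eqref{e:d}, this gives
\[
\cT R_d=2a^2\cP-\cD+\mathcal I+O(R/y^2).
\]
Since $m=0$, we have $\mathcal I=2(\sum_jd_jb_j\Re G_j)^2\ge0$. Moreover
\[
\Gamma(m)=a^2\sum_{j\ne k}\frac{(b_j^2-b_k^2)^2|v_{jk}|^2}{\lambda_{jk}^2}+4a^2\sum_jb_j^2d_j^2(\Im G_j^2)^2\le\frac{CR}{y^2}\sum_jb_j^2 .
\]
As $R\le\cQ/(1-\eps)$, the first inequality follows.

The noise in $R$ is $2c\Tr(\zeta\mathbf bV\mathbf b)+2\Tr(\eta V\mathbf bV)$. The second trace has variance at most $Cy^{-2}\Tr(\mathbf b^{1/2}V\mathbf b^{1/2})^4\le CR^2/y^2$. In the first trace, the diagonal and off-diagonal parts of $\zeta$ are independent. Applying Cauchy--Schwarz to each part bounds its variance by
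\[
2\cP(R-R_d)+(2\cP+R/y^2)R_d\le2\cP R+R^2/y^2 .
\]
Similarly $\Gamma(R_d)\le C(\cP R+R^2/y^2)$. The term $m^2$ has no noise at $m=0$, so the second inequality follows.
\end{proof}

Fix $\theta=1/64$. For $f>0$ put
\[
\cB f=\cG f-\frac{1-\theta}2\,\frac{\Gamma(f)}f=f\Big(\cG\log f+\frac\theta2\Gamma(\log f)\Big).
\]
By Cauchy--Schwarz, $\cB$ is superadditive, also for integrals. Moreover $\cB N\ge0$, since $q\ge0$.

\begin{lemma}\label{l:H}
If $\beta\ge1$ and $c^2L\ge\kappa_1$, there is a quadratic form $H$ in $V$, smooth in $Y\in\cR$, such that
\[
n^{-5}N\le H\le CnN,\qquad \cB H/H\ge C^{-1}\sqrt n\,\one_\cO-Cn^9\one_{\cO^c}.
\]
\end{lemma}

\begin{proof}
Note that $n$ is large when $\kappa_1$ is. Let $\chi$ be smooth and increasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For a constant $K\ge2$ define
\begin{gather*}
U=r-S',\qquad F=\frac{u}{(1+u)^5}\ \text{ with }u=\frac{\Im S}{\sqrt n},\qquad\phi=\exp\Big(-y-\sqrt{1+n^{-4/5}x^2}\Big),\\
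\omega=\chi(\nu/K)^2\,(1+K/\nu)\,|U/r|^2F\phi,\qquad H=n^{-5}N+\int_{y>0}\omega\cQ\,dx\,dy .
\end{gather*}
The weight $\omega$ vanishes near the real axis, locally uniformly on $\cR$. We have $|U|\le2r$ and $\cQ\le N/y^2$. Where $\nu\ge1$ we also have $F\le\min(1,(y\sqrt n)^4)$. This gives the bounds on $H$.

\emph{Step 1: transport.} From $\cG_0S=SS'+(a^2-1)\sum G_j^3$ we obtain
\[
\cT S=(a^2-1)\sum G_j^3,\qquad \cT U=(r+S')U+O\Big(\sum|G_j|^4\Big).
\]
Now $\Re U=2y^2\sum|G_j|^4$ and $|\partial_jU|\le Cy|G_j|^4$. It follows that $\log|U|$ and $\log\Im S$ have $\Gamma\le C/y^2$, and that, up to errors $O(y^{-2})$,
\[
\cT\log\Im S=0,\qquad\cT\log\nu=-r,\qquad\cT\log|U/r|^2=2\Re S' .
\]
Since $r=\nu/y^2$, for $\nu\ge K$ we get $\cT\log(1+K/\nu)\ge(K/2-C)/y^2$, with $C$ independent of $K$. Also $\cT\log\phi\ge\Im S-n^{-2/5}|S|$.

For $\Omega=\omega\cQ$, integration by parts in $z$ gives
\[
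\int\cG\Omega=\int\Big[\cT\Omega-(2\Re S'+1)\Omega-\tfrac12(Y\cdot\nabla_Y+z\cdot\nabla_z)\Omega\Big].
\]
The term $2\Re S'$ is cancelled by the transport of $|U/r|^2$. The last term is at least $-C\Omega$, because $\phi$ decreases under dilation, $F$ has bounded logarithmic derivative, and the other factors are homogeneous.

Choose $\eps_0$ small. By Lemma~\ref{l:Q} and Young's inequality,
\[
\cT\Omega-\frac{1-\theta}2\frac{\Gamma(\Omega)}\Omega\ge\omega\Big[\eps(\cP+\cD)-\frac{C\cQ}{y^2}\Big]+\cQ\Big[\cT\omega-\frac{C\,\Gamma(\omega)}\omega\Big].
\]
Now fix $K$ large. Derivatives of $\chi$ contribute only on $\cZ=\{z:K\le\nu\le2K\}$, where $r\le C/y^2$. We conclude that
\begin{equation}\label{e:master}
\cB H\ge\int\omega\Big[\eps(\cP+\cD)+\cQ\big(2y^{-2}+\Im S-n^{-2/5}|S|-C\big)\Big]-C\int_\cZ\frac{\phi F\cQ}{y^2}.
\end{equation}
Since $|S|\le n/y$, every negative integrand here is at most $Cn^3\phi N$. Thus $\cB H\ge-Cn^4N$ everywhere. Outside the box $\cU=\{|x|\le\sqrt n/2,\ y\le n^{1/10}\}$, the negative terms and $\int\omega\cQ$ together contribute at most $e^{-n^{1/20}}N$.

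\emph{Step 2: the gain.} Let $Y\in\cO$. For $|x|\le\sqrt n$ and $n^{-1/4}\le y\le n^{1/10}$, Lemma~\ref{l:density} gives $\Im S\asymp\sqrt n$ and $\Re U=2\sum b_j^2\ge r/C$. Hence $\nu>2K$ and $\omega\asymp\phi$ there. Since $\nu$ increases with $y$, throughout $\cU$ we have $r\le Cn^{1/4}(\sqrt n+y^{-2})$, and therefore
\[
|S|\le\sqrt{nr}\le Cn^{3/8}(\sqrt n+y^{-2}).
\]
As $3/8<2/5$, the coefficient of $\omega\cQ$ in \eqref{e:master} is at least $y^{-2}+\sqrt n/C$ on $\cU$. For $|x|\le1$ and $\frac12\le y\le1$ we have $b_j\ge n^{-2}/C$. Since $V$ is traceless, $\int_\cU\omega\cQ\ge n^{-4}N/C$.

\emph{Step 3: the loss.} It remains to absorb the integral over $\cZ\cap\cU$, on which $y<n^{-1/4}$. On $\cZ$ we have $F\le C\min(y\sqrt n,1/(y\sqrt n))$. Since $\int|G_j|^2dx=\pi/y$ and $G_k-G_j=\lambda_{jk}G_jG_k$, it follows that
\begin{equation}\label{e:bottom}
\int_\cZ F|G_j|^2\le C,\qquad\int_\cZ F|G_j|^2|G_k|^2\le\frac C{\lambda_{jk}^2}\quad(j\ne k).
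\end{equation}
Fix $z'=x'+iy'$ with $n^{-1/4}\le y'\le1$, and let $\cZ'=\{z\in\cZ\cap\cU:|x-x'|\le y'\}$. We claim that
\begin{equation}\label{e:compare}
\int_{\cZ'}\frac{F\cQ}{y^2}\le C\big[y'^2(\cP+\cD)(z')+\cQ(z')\big].
\end{equation}
Put $\pi_j=y'b_j(z')$. For $z\in\cZ'$ the triangle inequality gives $|G_j|^2\le4\pi_j(|G_j|^2+y'^{-2})$. By \eqref{e:bottom},
\[
\int_{\cZ'}F|G_j|^2|G_k|^2\le C\pi_j\pi_k(\lambda_{jk}^{-2}+y'^{-2}).
\]
This handles the off-diagonal part of $\cQ$. In the diagonal part take $t=d_k$, where $\lambda_k$ is the eigenvalue nearest to $x$. By Lemma~\ref{l:density}, $|\lambda_k-x|\le y'$. So $\pi_k\ge1/5$ and $|G_k|^2\ge y'^{-2}/2$. Together with $|G_j|\le|G_k|$, this gives $|G_j|^4\le C\pi_j\pi_k|G_j|^2|G_k|^2$. Summing over all $k$ and using \eqref{e:bottom} bounds the diagonal part by $Cy'^2\cD(z')$. This proves \eqref{e:compare}.

Multiply \eqref{e:compare} by $\phi(z')/y'^2$ and integrate in $z'$. We have $\phi(z)\asymp\phi(z')$ for $z\in\cZ'$, and $\int_{n^{-1/4}}^1dy'/y'=L/4$. Therefore
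\[
\int_{\cZ\cap\cU}\frac{\phi F\cQ}{y^2}\le\frac CL\int\omega\big(\cP+\cD+\cQ y^{-2}\big).
\]
If $\kappa_1$ is large, then $\eps L=\eps_0c^2L$ is large, and \eqref{e:master} absorbs this term. By Step 2, $\cB H\ge\sqrt n\,H/C$ on $\cO$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:unstable} for $\beta\ge1$]
Lemma~\ref{l:H} gives growth of a fractional power of $H$. We convert this into growth of $\log N$ with the help of
\[
N_1=|[Y,V]|^2,\qquad w=N_1/N,\qquad\tilde N=N+N_1 .
\]
Differentiating $[Y,P_Y^\perp\xi]=0$ gives $[Y,T_V\xi]=[P_Y^\perp\xi,V]$. So the noise in $[Y,V]$ is $[(I+2cP_Y^\perp)\xi,V]$. Its drift is $-\frac12[Y,V]$ plus the off-diagonal matrix with entries $2c^2v_{jk}/\lambda_{jk}$. Since $\sum_\alpha|[E_\alpha,V]|^2=2nN$, we obtain
\[
\cG N_1=2nN-N_1+O(N),\qquad\Gamma(N_1)\le CN_1N .
\]
From $\Gamma(N)\le2\varpi N^2$ we get $\Gamma(\tilde N)\le N^2\big(2\varpi+w\varpi+C(1+w)\big)$. For large $n$ it follows that
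\begin{equation}\label{e:Xi}
\cG\log(1+w)=\cG\log\tilde N-q\ge\tfrac12\Xi-2-q,\qquad\Xi:=1+\frac n{1+w}+\frac{w\varpi}{(1+w)^2}.
\end{equation}
Let $p=2\theta=1/32$ and $f=N_1\tilde N^{-1-p}$. The same formulas, with $\Gamma(\tilde N)\le CN^2(\varpi+w)$, give
\[
\cG f\ge-C\tilde N^{-p}\Xi,\qquad\Gamma(f)\le Cf\tilde N^{-p}\Xi .
\]
Put $\psi=n^{-p}H^pf$, so that $0\le\psi\le C$. The covariation of $H^p$ and $f$ is at least $-H^p\big(\frac{p^2}4f\,\Gamma(\log H)+C\tilde N^{-p}\Xi\big)$. Hence
\[
\cG\psi\ge p\psi\,\cB H/H-C\Xi .
\]
On $\cO$ we have $w\le Cn^2$. So either $w\ge1$ and $\psi\ge n^{-8p}/C$, or $w<1$ and $\Xi\ge n/2$. Let $\Psi=\psi+C_2\log(1+w)$, with $C_2$ a large constant. By \eqref{e:Xi} and Lemma~\ref{l:H},
\[
Cq+\cG\Psi\ge C^{-1}n^{1/4}-C-Cn^9\one_{\cO^c},\qquad0\le\Psi\le C(1+|Y|).
\]
Here $\tau=\infty$. After localization, It\^o's formula gives, for every traceless $V_0\ne0$,
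\[
C\,\E\int_0^\ell q\,ds\ge(C^{-1}n^{1/4}-C)\ell-Cn^9\,\E\int_0^\ell\one_{\cO^c}(Y_s)\,ds-C\,\E(1+|Y_\ell|).
\]
The right side does not depend on $V_0$. Integrate it against $\mu$, use $\mu(\cO^c)\le n^{-20}$, and take $\ell$ large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:unstable} for $\beta<1$]
Now $a^2>2$ and $c>0$. We show that $\int_0^{1\wedge\tau}q\,ds=\infty$ with positive probability, for all $Y_0\in\cR$ and traceless $V_0\ne0$. Constants in this proof may depend on these data, on $n$ and on $\beta$.

By \eqref{e:d}, the vector $d$ cannot vanish on an initial time interval, so we may assume $d\ne0$ at the start. Since $\sum d_j=0$ and $n\ge3$, there are $j$ and $k=j+1$ such that $d_j\ne d_k$ and $d$ is not a multiple of $e_j-e_k$. Put
\[
\gamma=\lambda_{kj},\qquad u=2|v_{jk}|^2+\tfrac12(d_j-d_k)^2,\qquad u'=N-u .
\]
Replace the noise by a fast control along $P_j-P_k$. This closes the gap $\gamma$ and shrinks no other adjacent gap. By \eqref{e:T} it fixes $d$ and changes $v_{lm}$ in proportion to $|\lambda_{lm}|^{c/a}$. We apply the support theorem \cite[Ch.~VI]{IW}. For arbitrarily small $\gamma_0$, with positive probability the process reaches, before time $1/2$, a state with $\gamma\asymp\gamma_0$, $u\asymp u'\asymp1$, $Y$ bounded and the other gaps bounded below. All these bounds are uniform in $\gamma_0$.

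Near such a state, $u=|\Pi V\Pi|^2-\frac12(\Tr\Pi V)^2$ with $\Pi=P_j+P_k$ smooth. The singular part of \eqref{e:T} involves only the $(j,k)$ block of the noise, while $d\Pi$ does not involve this block. Hence
\[
\cG u=\frac{8c^2|v_{jk}|^2}{\gamma^2}+O(N),\qquad\Gamma(u)=\frac{16c^2|v_{jk}|^2u}{\gamma^2}+O(N^2),
\]
while $\cG u'=O(N)$ and $\Gamma(u')=O(N^2)$.

Use the clock $d\vartheta=ds/\gamma^2$. In it, $\log\gamma$ has constant variance rate and drift $2-a^2+O(\gamma^2)<0$. Suppose that $\gamma^{1/4}\le u\le\gamma^{-1/4}$ and $u'\asymp1$. Then $\log u$ has bounded variance rate and drift $O(\gamma^{3/2})$, and $u'$ has drift and variance rate $O(\gamma^{3/2})$. By the exponential martingale inequality, for small $\gamma_0$ the following has probability at least $1/2$: these bounds persist for all $\vartheta$, we have $\gamma\le\sqrt{\gamma_0}\,e^{-\eta\vartheta}$ for a fixed $\eta>0$, and $Y$ stays near its starting point. On this event $\vartheta\to\infty$ corresponds to $s\uparrow\tau<1$, and $u'$ converges.

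Suppose $\int q\,ds<\infty$ on part of this event. There $\log N$ is bounded below and is a local martingale plus a convergent process. So it converges and has finite quadratic variation. Thus $\int\varpi\,ds<\infty$, and so $\int|v_{jk}|^2d\vartheta<\infty$. Also $u=N-u'$ converges. Its limit is positive, since $\log u$ is a local martingale plus a convergent process.

On the other hand, \eqref{e:d} shows that $\delta=d_j-d_k$ satisfies $d\delta=-2\delta\,d\vartheta$ plus the differential of a convergent process. Hence $\delta\to0$. Then $|v_{jk}|^2$ has a positive limit, contradicting $\int|v_{jk}|^2d\vartheta<\infty$.
\end{proof}

\subsection{From tangent vectors to strong solutions}
For solutions started from $Y_0$ and $Y_0-D_0$ in $\cR$, with $D_0\ne0$, put
\[
g(Y_0,D_0)=\E\int_0^{\ell\wedge\tau}\hat q\,ds .
\]

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
\emph{Local stability.} Fix $\ell>8L$. Since $\beta\ge3/2$, we have $\gap^{-2}\in L^{9/8}(\mu)$. Dominated convergence gives
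\[
\limsup_{D_0\to0}g(Y_0,D_0)\le\E_{Y_0}\log|J_\ell|^2\qquad\text{for $\mu$-almost every }Y_0 .
\]
By Proposition~\ref{p:stable}, for small $\delta$ the invariant function $g_\delta(Y_0)=\sup_{|D_0|\le\delta}g(Y_0,D_0)$ satisfies $\int g_\delta\,d\mu<\ell/2$.

Let $Y_0$ have law $\mu$, and let $Y_0'\in\cR$ be coupled to it in any way. We may discard the event $D_0=0$, on which $D\equiv0$. By \eqref{e:log}, the increments of $\log|D_{k\ell}|^2$ are bounded in $L^{9/8}$, uniformly in $k$ and in the coupling. Until $|D_{k\ell}|$ first exceeds $\delta$,
\[
\log|D_{m\ell}|^2\le\log|D_0|^2+\sum_{k<m}\big(g_\delta(Y_{k\ell})-\ell\big)+\mathcal M_m ,
\]
where $\mathcal M$ is a martingale with $\E|\mathcal M_m|^{9/8}\le C_nm$. Apply the ergodic theorem to the sum, and Doob's inequality on dyadic ranges to $\mathcal M$. They show that the last two terms are together at most $\Theta-m\ell/4$ for all $m$, where $\Theta$ is tight uniformly in the coupling. Hence
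\begin{equation}\label{e:local}
\mathbb P\big(D_{k\ell}\to0\text{ as }k\to\infty\big)\to1\qquad\text{as }D_0\to0\text{ in probability.}
\end{equation}

\emph{Reduction to the local case.} Let $M,M'$ be solutions from zero that are conditionally independent given $X$, as in the Yamada--Watanabe construction \cite[Ch.~IV]{IW}. By Theorem~\ref{t:weak}, the law of $|M_t-M_t'|/\sqrt t$ does not depend on $t$. A nonzero difference never reaches zero. So for any deterministic $t_k\to\infty$,
\begin{equation}\label{e:null}
\mathbb P\big(M_1\ne M_1',\ (M_{t_k}-M_{t_k}')/\sqrt{t_k}\to0\big)\le\lim_{\eta\downarrow0}\mathbb P\big(0<|M_1-M_1'|\le\eta\big)=0 .
\end{equation}
For $A>0$, Girsanov's theorem gives a measure $\mathbb Q$ equivalent to $\mathbb P$, equal to it on $\mathcal F_1$, under which $dX=d\tilde X+AM\one_{[1,2]}\,dt$ with $\tilde X$ Brownian. On $[1,2]$,
\begin{align*}
dM&=\sigma(M)\,d\tilde X+aAM\,dt,\\
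d(M-M')&=c\,(P_M^\perp-P_{M'}^\perp)\,d\tilde X+cA\,P_{M'}(M-M')\,dt .
\end{align*}
The first equation is a deterministic space-time change of \eqref{e:model}. So under $\mathbb Q$, $M_2/R$ has law $\mu$ for a constant $R\ge e^{aA}$. The second gives $\E_{\mathbb Q}|M_2-M_2'|^2\le C_ne^{2|c|A}$. Since $|c|<a$, we have $(M_2-M_2')/R\to0$ in probability as $A\to\infty$.

Apply \eqref{e:local} after time $2$, along $t_k=2+R^2(e^{k\ell}-1)$. By \eqref{e:null},
\[
\mathbb P(M_1\ne M_1')=\mathbb Q(M_1\ne M_1')\le\mathbb Q\big((M_{t_k}-M_{t_k}')/\sqrt{t_k}\not\to0\big)\to0\qquad(A\to\infty).
\]
By scaling, $M=M'$. So $M$ is an adapted function of $X$. The law of $(M,X)$ is unique, so every solution is this same function of its noise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
Suppose $M=\Phi(X)$ is a strong solution. By Theorem~\ref{t:weak}, $\Phi$ commutes with Brownian scaling. Obtain $X'$ from $X$ by resampling its increments on $[0,1]$ independently, and put $M'=\Phi(X')$. Then $(M_t-M_t')/\sqrt t$ has the law of the change in $\Phi(X)_1$ caused by resampling on $[0,1/t]$. By Lusin's theorem it tends to zero in probability as $t\to\infty$.

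After time $1$ the two solutions have the same noise, and $\Tr(M-M')$ is constant. Adding a scalar to $M'$, we make this trace zero. We obtain solutions $Y,Y'$ of \eqref{e:ou} with the same noise, such that $Y_s$ has law $\mu$, $\Tr D=0$, and $D_s\to0$ in probability. By independence and unitary invariance, $D_0\ne0$ almost surely.

Let $A=\{|D_0|\ge\delta\}$. The martingale $M-M'$ has bounded coefficients, so localizing \eqref{e:log} and applying Jensen's inequality gives
\[
\sum_{k<m}\E\big[\one_Ag(Y_{k\ell},D_{k\ell})\big]\le\E\Big[\one_A\int_0^{m\ell}\hat q\,ds\Big]\le m\ell+C_n+2|\log\delta| .
\]
Let $g_*(Y_0)$ be the lower limit of $g(Y_0,D_0)$ as $D_0\to0$ through traceless matrices. Dividing by $m$ and letting $m\to\infty$, we get for every $R>0$
\[
\int\min(g_*,R)\,d\mu\le\ell+R\,\mathbb P(A^c).
\]
Letting $\delta\to0$ and then $R\to\infty$ gives $\int g_*\,d\mu\le\ell$. But $\hat q\ge0$, so Fatou's lemma bounds $g_*$ below by the integrand in Proposition~\ref{p:unstable}. This is a contradiction, and no strong solution exists. Since a weak solution exists, the Yamada--Watanabe theorem shows that pathwise uniqueness fails.
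\end{proof}

\end{document}
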